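\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pic}{\operatorname{Pic}}

\begin{document}

\title{Counts of space curves with few real solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note exhibits counts of smooth space curves, subject to general
incidence conditions, for which almost all solutions are non-real,
no matter how the conditions are chosen.

Fulton asked how many solutions of an enumerative problem can be real
\cite[p.55]{Ful}. A problem is called {\it fully real} if all of them are
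real for some general real choice of the conditions. This holds for the 3264
conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Vak}, for
parametrized rational curves in Grassmannians with simple conditions
\cite{Sot00} and for conics meeting linear subspaces of $\PP^n$ \cite{BP}.
The survey \cite[Sec.3]{Sot03} records that no problem with general
conditions was known to fail to be fully real.
The one such failure that I know of, which I remember as an observation of
Kharlamov, concerns curves with a prescribed singularity: the 24 cuspidal
cubics through 7 points correspond to the flexes of a plane quartic, so at
most 8 are real. For nodal plane curves of fixed genus and large degree,
\cite{IM} rules out the configurations near the tropical limit.

We answer Fulton's question, up to a bounded factor, for a two-parameter
series of problems in $\PP^3$. Assume that $d^2/9<g-1<d^2/8$ and that
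$\Delta:=d^2-8(g-1)$ is large. There is a finite number $N(d,g)$ of smooth
connected curves of degree $d$ and genus $g$ that pass through 33 general
points and meet $g-33$ general lines. Let $R(d,g)$ be the largest number of
them that can be real. Theorem \ref{main.thm} says that
$$
\frac{R(d,g)}{N(d,g)}\ \asymp\ \frac{\log \Delta}{\sqrt{\Delta}}.
$$
So these problems are not fully real, and the best possible proportion of
real solutions tends to 0. As far as I know, these are the first counts of
smooth curves meeting general linear subspaces with either property.

All the curves lie on special members of the pencil of quartics through the
33 points; see Section \ref{sec.1}. The reduction of a real count of space
curves to the special members of a pencil is due to Koll\'ar \cite{Kol}, who
treats quadrics; see also \cite{BG}. For quartics the special members are
the Noether--Lefschetz ones. Over $\CC$ they are counted in \cite{MP, Tay},
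and Section \ref{sec.2} reproves the estimate that we need.
The density of real Noether--Lefschetz loci is studied in \cite{Ben}.

The main work is to count the real members, uniformly in the pencil.
The upper bound, in Section \ref{sec.3}, combines a lattice point count with
the definability of period maps \cite{BKT}. In Section \ref{sec.4} we attain
it using pencils that pass close to a quartic with a triple point.
Section \ref{sec.5} has a variant where the number of conditions is $4d$,
the expected dimension of the Hilbert scheme.

The symbols $O$, $\gg$ and $\asymp$ refer to $\Delta\to\infty$. The implied
constants do not depend on $d$, $g$ or the configuration.

\section{Curves on a pencil of quartics}\label{sec.1}

\begin{say}[Noether--Lefschetz pairs]\label{pairs.say}
Let ${\mathcal Q}\subset \PP^{34}$ be the space of smooth quartic surfaces
and let $h$ denote the hyperplane class. Fix integers $d,g$ such that
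$\Delta=d^2-8(g-1)>0$. A {\it pair} $(X,c)$ consists of $X\in{\mathcal Q}$
and $c\in\pic(X)$ such that
$$
c\cdot h=d\quad\mbox{and}\quad c^2=2g-2.
$$
The pairs form a scheme $Z$ of finite type, and $Z\to{\mathcal Q}$ has finite
fibers by the Hodge index theorem. Since $\Delta\neq 0$, the class $c$ is
not a multiple of $h$. Thus $\dim Z\leq 33$ by the Noether--Lefschetz
theorem. So a general pencil $\Pi\subset \PP^{34}$ carries a finite number
$n(d,g)$ of pairs, independent of $\Pi$.

A pair is {\it real} if $X$ is defined over $\RR$ and $c$ is invariant under
conjugation.
\end{say}

\begin{say}[Thirty-three points in $\PP^3$]\label{33.say}
A {\it configuration} consists of points $p_1,\dots,p_{33}$ and lines
$\ell_1,\dots,\ell_{g-33}$ in $\PP^3$. It is {\it real} if each of them is
real. A {\it solution} is a smooth connected curve of degree $d$ and genus
$g$ that contains the points and meets the lines.

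The base locus of a general pencil of quartics is a smooth irreducible curve,
on which quartic forms cut out a vector space of dimension 33. Hence 33
general points of this curve determine the pencil. It follows that the
quartics through 33 general points of $\PP^3$ form a pencil $\Pi$, and that
$\Pi$ is a general line in $\PP^{34}$.

We claim that no singular member of $\Pi$ contains a smooth connected curve
$C$ of degree $d$ and genus $g$. The quartics containing such a curve form a
constructible set and the discriminant is irreducible. So it is enough to
check the claim for a very general quartic with a node $o$. Its minimal
resolution is a very general member of the very ample system $|4h-2E|$ on
the blow-up of $\PP^3$ at $o$. By the Noether--Lefschetz theorem
\cite[Sec.3.3]{Voi}, its Picard group is generated by $h$ and $E$.
Write the class of the birational transform of $C$ as $kh-mE$. Then $2m$ is
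the multiplicity of $C$ at $o$. Thus $m=0$, which contradicts $\Delta>0$.
\end{say}

\begin{prop}\label{curves.prop}
Assume that $d>16$, $g\geq 33$, $\Delta>0$ and that
$$
\mbox{$c$ is ample and base point free for every pair $(X,c)$ in a general pencil.}
\eqno{(\ref{curves.prop}.1)}
$$
Then, for a general configuration, the solutions that lie on a quartic
correspond one-to-one to the choices of
\begin{enumerate}
\item[(a)] a pair $(X,c)$ with $X\in \Pi$ and
\item[(b)] a point $q_j\in X\cap \ell_j$ for each $j$.
\end{enumerate}
Their number is $4^{g-33}n(d,g)$. If the configuration is real, then such a
solution is real iff the pair and all the $q_j$ are real.
\end{prop}

Proof. The part of $Z$ where $c$ fails to be ample or base point free is
missed by a general pencil, so we discard it. For the remaining pairs
$\dim|c|=g$, and a general member of $|c|$ is smooth and connected of genus
$g$.

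Let $I$ be the space of tuples $(X,c,p_i,q_j,\ell_j)$ where $(X,c)\in Z$,
the $g$ points $p_i,q_j$ lie on $X$ and $q_j\in\ell_j$. Then
$$
\dim I\leq 33+2g+2(g-33)=99+4(g-33),
$$
and the right hand side is the dimension of the space of configurations.
Call a tuple {\it good} if the $g$ points lie on a unique member of $|c|$,
this member is smooth and connected, and it meets each $\ell_j$ only at
$q_j$. The fibers of $I\to Z$ are irreducible, and a general point of each
fiber is good. Indeed, an irreducible member of $|c|$ is the only member
through $g$ of its general points, so the rational map
$X^g\dasharrow |c|$ is defined and dominant. Thus the other tuples form a
constructible set of dimension $<99+4(g-33)$. Over a general configuration
every tuple is therefore good, and so gives a solution.

Conversely, let $C$ be a solution on a quartic $X$. Then $X\in \Pi$, and $X$
is smooth by (\ref{33.say}). It is unique since $d>16$. Any choice of points
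$q_j\in C\cap \ell_j$ gives a tuple. This tuple is good, so the $q_j$ are
unique and they determine $C$.

A general line meets each of the finitely many surfaces $X$ in 4 points,
which gives the number. The bijection commutes with conjugation. \qed

\begin{lem}\label{range.lem}
Assume that $d\geq 45$ and $d^2/9<g-1<d^2/8$. Then
{\rm(\ref{curves.prop}.1)} holds and every solution lies on a quartic.
\end{lem}

Proof. By Halphen's bound \cite{GP}, a smooth connected curve of degree
$d>20$ that lies on no quartic satisfies $g-1\leq d^2/10+d/2$. This is at
most $d^2/9$ for $d\geq 45$, proving the second claim.

Let $(X,c)$ be a pair and $D\subset X$ an irreducible curve of degree $m$.
The classes $c-\frac d4h$ and $D-\frac m4h$ lie in a negative definite space
and have squares $-\Delta/4$ and $D^2-m^2/4$. Hence
$$
4\,c\cdot D\geq dm-\sqrt{\Delta\,(m^2-4D^2)}.
$$
Here $\Delta<d^2/9$ and $m^2-4D^2\leq m^2+8\leq 9m^2$. So $c\cdot D>0$ and
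$c$ is ample. If $D^2=0$ then we get $c\cdot D>dm/6>1$. An ample class on a
K3 surface is base point free unless it has degree 1 on an elliptic curve
\cite[Sec.2.3]{Huy}, so we are done. \qed

\section{Counting complex pairs}\label{sec.2}

\begin{say}[Periods]\label{periods.say}
We use \cite{Huy} as a general reference. Let $L$ be the K3 lattice, fix
$h\in L$ with $h^2=4$ and set
$$
\Lambda:=h^{\perp}\cong \langle -4\rangle\oplus U^2\oplus E_8(-1)^2.
$$
It has signature $(2,19)$. Let $\Gamma\subset O(L)$ be the stabilizer of $h$
and $\DD$ the space of positive definite 2-planes in $\Lambda_{\RR}$.
A {\it marking} of a quartic $X$ is an isometry $H^2(X,\ZZ)\cong L$ that
preserves $h$. The {\it period} $P\in\DD$ of a marked quartic is spanned by
the real and imaginary parts of its holomorphic 2-form $\omega$.

From now on set $B:=\frac12\sqrt{\Delta}$. Choose $c_0\in L$ with
$c_0\cdot h=d$ and put $\gamma:=c_0-\frac d4h\in\Lambda^{\vee}$.
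Via $v=c-\frac d4h$, the pairs $(X,c)$ on a marked quartic correspond to the
vectors
$$
v\in\gamma+\Lambda\subset\tfrac14\Lambda\quad\mbox{such that}\quad
v^2=-B^2\quad\mbox{and}\quad v\perp P.
\eqno{(\ref{periods.say}.1)}
$$
Since $L$ is even, every vector in $\gamma+\Lambda$ has square
$\equiv -B^2$ modulo $2\ZZ$.
\end{say}

\begin{say}[Lattice points on spheres]\label{spheres.say}
We need three classical facts about a fixed positive definite lattice $K$
with a rational quadratic form $|x|^2$; see \cite[Ch.11]{Iwa} and, for
cosets, \cite{Mal}.

(\ref{spheres.say}.1) If $r\geq 5$ and $K$ has rank $\leq r$, then a sphere
of radius $O(B)$ around the origin contains $O(B^{r-2})$ points of $K$.

(\ref{spheres.say}.2) Assume that $K$ is even of rank $r\geq 5$ and that
$K\otimes\ZZ_p$ splits off a hyperbolic plane for every prime $p$. Let
$\gamma\in K^{\vee}$. For large $k\equiv|\gamma|^2$ modulo $2\ZZ$, there are
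$\gg k^{r/2-1}$ vectors $x\in\gamma+K$ with $|x|^2=k$.
(The hyperbolic plane makes the local density at $p$ at least $1-1/p$, and
it is $1+O(p^{-2})$ at the good primes. So the singular series is bounded
below.)

(\ref{spheres.say}.3) Fix a nonempty open subset of the unit sphere in
$E_8\otimes\RR$. For large even $k$, it contains $x/|x|$ for $\gg k^3$
vectors $x\in E_8$ with $|x|^2=k$.
\end{say}

Much more precise forms of the next result are in \cite{MP, Tay}.

\begin{prop}\label{complex.prop}
$n(d,g)\asymp B^{19}$.
\end{prop}

Proof. Fix a very general pencil; it computes $n(d,g)$ for all $d,g$.
Its local monodromies have order 2. So, after a double cover, the period map
extends holomorphically across each nodal member. Thus the pencil is covered
by the images of finitely many closed discs, each with a holomorphic period
vector $\omega(t)\in\Lambda_{\CC}$ defined on a neighborhood.

The corresponding planes stay in a compact subset of $\DD$, so the vectors
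(\ref{periods.say}.1) have size $O(B)$. Split $\Lambda_{\QQ}$ into definite
pieces of dimensions 2 and 19. By (\ref{spheres.say}.1) there are
$O(B^2\cdot B^{17})$ such vectors. The function $v\cdot\omega(t)$ is not
identically 0, since the number of pairs is finite. It belongs to a fixed
finite dimensional space of holomorphic functions, so it has a bounded
number of zeros on the disc. This proves the upper bound.

For the lower bound take an open disc of smooth members and a point $t_0$ in
it. The period is not constant, by the local Torelli theorem. So there is a
$u_0\in\Lambda_{\RR}$ with $u_0^2=-1$ such that $u_0\cdot\omega(t)$ has an
isolated zero at $t_0$. By Hurwitz's theorem, $u\cdot\omega(t)$ has a zero
in the disc for all $u$ in a neighborhood $\Omega$ of $u_0$ in the quadric
$(u^2=-1)$. It remains to find $\gg B^{19}$ points in
$(\gamma+\Lambda)\cap B\Omega$.

Write $\Lambda=\Lambda'\oplus E_8(-1)$. We may assume that
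$\gamma\in\Lambda'_{\QQ}$. Choose $(y_0,x_0)\in\Omega$ with $x_0\neq 0$.
There are $\gg B^{13}$ vectors $y\in\gamma+\Lambda'$ with $y/B$ in a fixed
small neighborhood of $y_0$. For each of them $k:=B^2+y^2$ is an even
integer and $k\asymp B^2$. By (\ref{spheres.say}.3) there are $\gg B^6$
vectors $x\in E_8$ with $|x|^2=k$ and direction close to that of $x_0$.
All these $(y,x)$ lie in $B\Omega$. \qed

\section{A uniform bound for real pairs}\label{sec.3}

\begin{say}[Periods of real quartics]\label{real.say}
The following description goes back to Kharlamov and Nikulin; see
\cite{Nik}. For a real K3 surface $X$ set
$\sigma:=-\operatorname{conj}^*$. This is an isometric involution of
$H^2(X,\ZZ)$ that induces the Galois action on $\pic(X)$. If $\omega$ is
defined over $\RR$ then $\operatorname{conj}^*\omega=\bar\omega$. So
$\sigma$ fixes $\operatorname{Im}\omega$ and reverses
$\operatorname{Re}\omega$.

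For a marked real quartic we thus get $\sigma\in\Gamma$ that acts on $P$ as
a reflection. Since $P^{\perp}\subset\Lambda_{\RR}$ is negative definite,
both eigenspaces of $\sigma$ on $\Lambda_{\QQ}$ have exactly one positive
direction. In particular,
$$
V_{\sigma}:=\{v\in\Lambda_{\QQ}:\sigma v=v\}
\quad\mbox{has signature $(1,r)$ with $r\leq 19$.}
\eqno{(\ref{real.say}.1)}
$$
A pair $(X,c)$ is real iff its vector $v$ lies in $V_{\sigma}$.
\end{say}

Losing one dimension saves a factor $B$ for a fixed pencil. However, we
allow the pencil to depend on $B$, so the periods no longer stay in a
compact set.

\begin{say}[Siegel sets]\label{siegel.say}
Write $\Lambda_{\QQ}=\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle\oplus W$
as an orthogonal sum, where $e_i\in\Lambda$, $e_i^2=f_i^2=0$,
$e_i\cdot f_i=1$ and $W$ is negative definite. For $s_1,s_2>0$ set
$$
P(s):=\langle s_1e_1+s_1^{-1}f_1,\ s_2e_2+s_2^{-1}f_2\rangle\in\DD.
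$$
A {\it Siegel set} consists of the planes $uP(s)$ where $s_1>\kappa s_2$ and
$s_2>\kappa$ for a fixed $\kappa>0$, and $u$ runs through a bounded
semialgebraic subset of the unipotent radical of the stabilizer of
$\langle e_1\rangle\subset\langle e_1,e_2\rangle$.

For $P\in\DD$ let $\|\ \|_P$ be the Hodge norm, obtained by changing the sign
of the form on $P^{\perp}$. Write $v=\sum(\alpha_ie_i+\beta_if_i)+x$ with
$x\in W_{\RR}$. Uniformly for $P=uP(s)$ in a Siegel set and
$v\in\Lambda_{\RR}$,
$$
\|v\|_P^2\ \asymp\ \textstyle\sum_i\bigl(s_i^{-2}\alpha_i^2+s_i^2\beta_i^2\bigr)+|x^2|.
\eqno{(\ref{siegel.say}.1)}
$$
Indeed, this is an equality for $u=1$, and $a^{-1}ua$ stays bounded, where
$a$ multiplies $e_i$ by $s_i$ and $f_i$ by $s_i^{-1}$.

There is a finite union ${\mathcal F}\subset\DD$ of Siegel sets with the
following properties.

(\ref{siegel.say}.2) $\Gamma{\mathcal F}=\DD$, and only finitely many
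$\sigma\in\Gamma$ satisfy $\sigma{\mathcal F}\cap{\mathcal F}\neq\emptyset$.
This is reduction theory \cite{Bor}.

(\ref{siegel.say}.3) The set
$$
{\mathcal P}:=\{(X,P)\in{\mathcal Q}\times{\mathcal F}:
\mbox{$P$ is the period of $X$ for some marking}\}
$$
is definable in the o-minimal structure $\RR_{\rm an,exp}$.
To see this, take a neat subgroup $\Gamma'\subset\Gamma$ of finite index and
the finite \'etale cover ${\mathcal Q}'\to{\mathcal Q}$ given by markings
modulo $\Gamma'$. By \cite[Thms.1.1 and 1.3]{BKT}, the projection
${\mathcal F}\to\Gamma'\backslash\DD$ and the period map
${\mathcal Q}'\to\Gamma'\backslash\DD$ are both definable. The set
${\mathcal P}$ is the image of their fiber product.
\end{say}

\begin{lem}\label{count.lem}
Fix a Siegel set and an involution $\sigma\in\Gamma$ satisfying
{\rm(\ref{real.say}.1)}. There are $O(B^{18}\log B)$ vectors
$v\in V_{\sigma}\cap\frac14\Lambda$ with $v^2=-B^2$ that are orthogonal to
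some $\sigma$-invariant plane $P$ in the Siegel set.
\end{lem}

Proof. Let $v$ and $P=uP(s)$ be as above. Then $\|v\|_P=B$, and $\sigma$
preserves both $\Lambda$ and $\|\ \|_P$. We first attach to $P$ a
$\sigma$-invariant isotropic subspace $J$, using large constants $S_2$ and
then $S_1$. Note that the coordinates of vectors in $\Lambda$ have bounded
denominators.

If $s_2>S_2$, then $e_1,e_2$ have small norm by (\ref{siegel.say}.1), and
every vector of $\Lambda$ of small norm lies in $\langle e_1,e_2\rangle$.
So $J:=\langle e_1,e_2\rangle$ is $\sigma$-invariant. If $s_2\leq S_2$ and
$s_1>S_1$, the same argument applies to $J:=\langle e_1\rangle$. In the
remaining case set $J:=0$. In all three cases the following hold.
\begin{enumerate}
\item[(a)] The image of $v$ in $\Lambda_{\QQ}/J$ has size $O(B)$.
\item[(b)] If $v\perp J$ then $v$ has size $O(B)$.
\end{enumerate}
Here (a) follows from (\ref{siegel.say}.1). For (b), note that $u$ preserves
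$J$. So $v':=u^{-1}v$ is orthogonal to $J$ and to $P(s)$. For $e_i\in J$ its
coordinates satisfy $\beta'_i=0$ and $s_i\beta'_i+s_i^{-1}\alpha'_i=0$,
hence $\alpha'_i=0$. Its other coordinates are $O(B)$ since
$\|v'\|_{P(s)}=B$. As $u$ is bounded, (b) follows.

Split $V_{\sigma}$ into a positive line and a negative definite space of
dimension $\leq 19$. By (\ref{spheres.say}.1), there are
$O(B\cdot B^{17})$ vectors $v$ of size $O(B)$.

It remains to count, for each $J$, the vectors that satisfy (a) and are not
orthogonal to $J$. The $(-1)$-eigenspace of $\sigma$ on $J$ is orthogonal to
$V_{\sigma}$, and $V_{\sigma}$ contains no isotropic plane. So
$J\cap V_{\sigma}$ is a line $\langle e\rangle$ and $v\cdot e\neq 0$. Write
$V_{\sigma}=\langle e,f\rangle\oplus V_0$ where $f^2=0$, $e\cdot f=1$ and
$V_0$ is negative definite of dimension $\leq 18$. Let
$v=\alpha e+\beta f+x$. Then $\beta\neq 0$, and $\beta$, $x$ have size
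$O(B)$ by (a). Moreover
$$
2\alpha\beta=-B^2-x^2=O(B^2).
$$
The denominators are bounded, so this leaves $O(B^2\log B)$ choices for
$(\alpha,\beta)$. Each of them determines $x^2$, and then there are
$O(B^{16})$ choices for $x$ by (\ref{spheres.say}.1). \qed

\begin{prop}\label{upper.prop}
Let $\Pi$ be any real pencil of quartics that carries only finitely many
pairs for the given $d,g$. Then $O(B^{18}\log B)$ of them are real, with a
constant that does not depend on $\Pi$.
\end{prop}

Proof. For a real pencil $\Pi$ and $v\in\Lambda_{\RR}$ set
$$
T(\Pi,v):=\{X\in\Pi(\RR): (X,P)\in{\mathcal P}\mbox{ for some }P\perp v\}.
$$
By (\ref{siegel.say}.3) these sets form a definable family. In an o-minimal
structure, the finite members of a definable family have bounded cardinality
\cite[Ch.3]{vdD}. Let $A$ be such a bound.

For each smooth $X\in\Pi(\RR)$ choose one marking whose period $P$ lies in
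${\mathcal F}$. The resulting involution $\sigma$ fixes $P$, so it belongs
to a fixed finite set by (\ref{siegel.say}.2). By Lemma \ref{count.lem},
the vectors $v$ of the real pairs take $O(B^{18}\log B)$ values.

Fix one such $v$. Then $v+\frac d4h\in L$, so every $X\in T(\Pi,v)$ carries
a pair. Hence $T(\Pi,v)$ is finite and has at most $A$ elements. A real pair
is determined by its vector $v$ and its surface $X\in T(\Pi,v)$. \qed

\section{Configurations with many real solutions}\label{sec.4}

To attain the bound we need real quartics with $\dim V_{\sigma}=20$, and a
segment of a pencil along which their periods approach a cusp.

\begin{say}[A pencil of nodal quartics]\label{nodal.say}
Let $F(z_0,z_1,z_2)$ define an irreducible real cubic with a solitary node.
Choose 6 general real lines, each meeting it in 3 real points. Let $G$ be
the product of 4 of the lines. Let $Q$ be a quadratic form of signature
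$(2,1)$ whose conic is close to the union of the other 2. Then $(QG=0)$
meets the cubic transversally in 18 distinct real points. Choose the sign of
$G$ such that $QG>0$ at the node. Set
$$
X_t:=\bigl(tQw^2+Fw+G=0\bigr)\subset\PP^3.
$$
For $t\neq 0$ it has a node at $o=(0{:}0{:}0{:}1)$. Its blow-up $Y_t$ is the
double plane branched along $F^2-4tQG=0$. By Bertini's theorem and the
transversality at the 18 points, this sextic is smooth for small $t\neq0$.
Fix a small $t_0>0$ and mark the real K3 surfaces $Y_t$ continuously for
$0<t\leq t_0$. Here $h$ is the pull-back of the hyperplane class of $X_t$.
\medskip

(\ref{nodal.say}.1) {\it The involution.}
The 18 points cut the circle of smooth real points of the cubic into 18
arcs, and $QG>0$ on 9 of them. So the subset $(F^2\leq 4tQG)$ of
$\PP^2(\RR)$ consists of 10 disjoint discs: one along each of these 9 arcs
and one around the node. Thus $\chi\bigl(Y_t(\RR)\bigr)=2(1-10)=-18$.

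By the Lefschetz fixed point formula, $\sigma$ has trace 20 on $L$. So it is
the reflection in a primitive vector $\lambda$. By (\ref{real.say})
$\lambda^2>0$, and then $\lambda^2=2$ since $L$ is even and unimodular. Set
$M:=\{h,\lambda\}^{\perp}\subset L$; it has signature $(1,19)$. The period
of $Y_t$ is $\langle\lambda,p_t\rangle$, where $p_t\in M_{\RR}$ is
continuous in $t$ and $p_t^2=1$.

The discriminant form of
$\ZZ h+\ZZ\lambda\cong\langle4\rangle\oplus\langle2\rangle$ is
$a^2/4+b^2/2$ modulo $2\ZZ$, on $\ZZ/4\oplus\ZZ/2$. It has no nonzero
isotropic element. So this sublattice is primitive, and $M$ has the same
discriminant form up to sign. Primitivity also lets us choose $c_0$ in
(\ref{periods.say}) with $c_0\cdot\lambda=0$. Then $\gamma\in M^{\vee}$.
\medskip

(\ref{nodal.say}.2) {\it There is a primitive isotropic $e\in M$ such that
$e\cdot p_t>0$ and $e\cdot p_t\to 0$ as $t\to 0$.}

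Choose an affine chart $z_0=1$ containing the node of the cubic and set
$\omega_t:=dz_1\wedge dz_2/\sqrt{F^2-4tQG}$. Since $|F|^{-2}$ is not locally
integrable, Fatou's lemma gives
$\int_{Y_t}\omega_t\wedge\bar\omega_t\to\infty$.

Near the node write $F=\xi_1\xi_2$ in complex analytic coordinates, and take
a small torus $|\xi_1|=|\xi_2|=\epsilon$. For small $t$, the square root has
a branch close to $F$ on the torus. This lifts the torus to $Y_t$ and gives
a class $\delta\in L$. The torus can be moved off itself, so $\delta^2=0$.
The class $h$ is the sum of the pull-back of a line and the exceptional
conic, which lies over $(Q=0)$. Both miss the torus, so $\delta\cdot h=0$.
Finally, $\delta\cdot\omega_t$ converges to the integral of
$dz_1\wedge dz_2/(\xi_1\xi_2)$ over the torus, which is finite and nonzero.

Thus $\delta\neq 0$, and the length of its projection to the period plane
tends to 0. That is, $\delta\cdot\lambda=0$ and $\delta\cdot p_t\to 0$.
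In particular $\delta\in M$, and $\delta\cdot p_t$ never vanishes since $M$
has signature $(1,19)$. We take $e$ to be a suitable multiple of $\delta$.
\end{say}

\begin{lem}\label{walls.lem}
For large $B$ there is a $t_1\in(0,t_0)$ such that $\gg B^{18}\log B$
vectors $v\in\gamma+M$ satisfy
$$
v^2=-B^2\quad\mbox{and}\quad v\cdot p_{t_0}<0<v\cdot p_{t_1}.
\eqno{(\ref{walls.lem}.1)}
$$
\end{lem}

Proof. If $e\cdot M=k\ZZ$, then $e/k$ is isotropic in the discriminant group
of $M$, so $k=1$. Hence $M=(\ZZ e+\ZZ f)\oplus K(-1)$ where $f^2=0$,
$e\cdot f=1$ and $K$ is even and positive definite of rank 18. The
discriminant group of $K$ has 2 generators, so each $K\otimes\ZZ_p$ has an
even unimodular summand of rank $\geq16$. Thus (\ref{spheres.say}.2) applies
to $K$. We may assume that $\gamma\in K^{\vee}$, and then
$|\gamma|^2\equiv B^2$ modulo $2\ZZ$.

Write $v=\alpha e+\beta f+x$ and $p_t=a_te+b_tf+y_t$, so that
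$b_t=e\cdot p_t$. If $v^2=-B^2$ then $2\alpha\beta=|x|^2-B^2$. Similarly
$2a_tb_t=|y_t|^2+1$. These give
$$
2b_t\beta\,(v\cdot p_t)=|b_tx-\beta y_t|^2+\beta^2-b_t^2B^2.
$$
By (\ref{nodal.say}.2) we can choose $t_1$ with $b_{t_1}<1/B$. Then
$v\cdot p_{t_1}>0$ whenever $\beta\geq 1$. There is an $\epsilon>0$,
depending only on $p_{t_0}$, such that $v\cdot p_{t_0}<0$ whenever
$1\leq\beta\leq\epsilon B$ and $|x|\leq B/2$.

For each such integer $\beta$ there are $\gg B^2/\beta$ integers $\alpha$
with
$$
B^2/8\leq B^2+2\alpha\beta\leq B^2/4.
$$
For each $(\alpha,\beta)$, (\ref{spheres.say}.2) gives $\gg B^{16}$ vectors
$x\in\gamma+K$ with $|x|^2=B^2+2\alpha\beta$. Now sum over $\beta$. \qed

\begin{prop}\label{lower.prop}
Let $g\geq 33$ and let $B$ be large. There is a nonempty Euclidean open set
of real configurations for which $\Pi$ carries $\gg B^{18}\log B$ real pairs
$(X,c)$ such that $X$ meets every $\ell_j$ in 4 real points.
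\end{prop}

Proof. We smooth the node. For $t\in[t_1,t_0]$ and small real $\eta$ set
$$
X_{t,\eta}:=\bigl(tQw^2+Fw+G=\eta^2w^4\bigr).
$$
By the Morse lemma with parameters, there are analytic coordinates near $o$,
defined over $\RR$, in which this equation becomes
$$
(\xi_1-\xi_3)(\xi_1+\xi_3)=(\eta-\xi_2)(\eta+\xi_2).
$$
Blowing up $(\xi_1-\xi_3=\eta-\xi_2=0)$ is a simultaneous resolution that is
compatible with conjugation. We get a smooth family of real K3 surfaces
whose fibers are $Y_t$ for $\eta=0$ and the smooth quartics $X_{t,\eta}$ for
$\eta\neq0$. In this family $\sigma$ is constant and the periods are
continuous.

Fix a finite set of $\gg B^{18}\log B$ vectors as in Lemma \ref{walls.lem}.
The inequalities (\ref{walls.lem}.1) for these vectors continue to hold at
the ends of the segment $\{X_{t,\eta}:t_1\leq t\leq t_0\}$, once
$\eta\neq 0$ is small enough. They also hold for every nearby segment in
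$\PP^{34}(\RR)$. By the intermediate value theorem, each $v$ is orthogonal
to the period $\langle\lambda,p\rangle$ of some member $X$ of such a
segment. Then $(X,v+\frac d4h)$ is a real pair, and different vectors give
different pairs.

A general real line in the plane $(w=0)$ meets every $X_{t,\eta}$ in the
same 4 real points of $(G=0)$. So all nearby real lines meet all members of
all nearby segments in 4 real points. We choose the $\ell_j$ among these
lines.

It remains to find the 33 points. The surfaces $(Qw^2=0)$ and $X_0$ meet
transversally at a real point; take a real point of the conic $(Q=0)$ with
$FG\neq 0$ and $w=-G/F$. So, for small $\eta$, every real pencil near
$\{X_{t,\eta}\}_t$ has a real base point. For a general such pencil the base
curve is smooth and irreducible, hence its real points are Zariski dense.
As in (\ref{33.say}), 33 of them determine the pencil. Moving these points
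slightly gives the required open set. \qed

\begin{thm}\label{main.thm}
There are constants $0<a<A$ and $\Delta_0$ with the following property.
Assume that $d\geq 45$, $d^2/9<g-1<d^2/8$ and
$\Delta=d^2-8(g-1)\geq\Delta_0$. Consider the smooth connected curves of
degree $d$ and genus $g$ in $\PP^3$ that pass through 33 general points and
meet $g-33$ general lines.
\begin{enumerate}
\item Their number $N$ satisfies
$a\,\Delta^{19/2}\leq 4^{33-g}N\leq A\,\Delta^{19/2}$.
\item For every general real configuration, at most
$A\,N\log\Delta/\sqrt{\Delta}$ of them are real.
\item For a nonempty Euclidean open set of real configurations, at least
$a\,N\log\Delta/\sqrt{\Delta}$ of them are real.
\end{enumerate}
In particular, the problem is not fully real once $\Delta$ is large enough.
\end{thm}

Proof. By Proposition \ref{curves.prop} and Lemma \ref{range.lem},
$N=4^{g-33}n(d,g)$. So (1) is Proposition \ref{complex.prop}.
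A real pair gives at most $4^{g-33}$ real solutions, with equality if its
surface meets every $\ell_j$ in 4 real points. The other pairs give none.
Thus (2) follows from Proposition \ref{upper.prop}. We get (3) by taking the
general configurations in the open set of Proposition \ref{lower.prop}. \qed

\section{Examples with $4d$ conditions}\label{sec.5}

The curves in Theorem \ref{main.thm} move in families of dimension $g+33$,
which is larger than $4d$. (See \cite{KO} for the components of the Hilbert
scheme that come from quartics.) This excess is not the reason why real
solutions are scarce.

\begin{exmp}[Curves of genus $4d-33$]\label{4d.exmp}
Let $k$ be one of the infinitely many large odd numbers for which $k^2+4$ is
square free. Set $d=2k+16$ and $g=4d-33$. Then 33 points and $4d-66$ lines
impose $4d$ conditions. For a general configuration there are
$\asymp 4^{g-33}d^{19}$ solutions that lie on a quartic, and each of them is
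isolated among all solutions. For every general real configuration, the
proportion of real ones among them is $O(\log d/d)$.
\medskip

Proof. Here $\Delta=4(k^2+4)$. By the local Torelli theorem, the quartics of
Picard number $\geq3$ form a countable union of subvarieties of codimension
$\geq 2$. So for every pair $(X,c)$ in a very general pencil, $\pic(X)$
contains $\ZZ h+\ZZ c$ with finite index. The square of the index divides
$\Delta$, so the index is 1 or 2. Since $h$ is primitive, the discriminant
of $\pic(X)$ has the form $m^2-8m'$, up to sign. As $k^2+4\equiv 5$ modulo
8, the index is 1.

Thus all intersection numbers on $X$ are even and all squares are divisible
by 4. In particular $X$ has no $(-2)$-curves, and $c$ is ample and base
point free. The class $c-4h$ has square $-4$, so it is not effective. These
conclusions are Zariski open conditions on the pair, so they hold in a
general pencil. The two estimates now follow from Propositions
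\ref{curves.prop}, \ref{complex.prop} and \ref{upper.prop}.

For $C\in|c|$ we have
$H^1\bigl(\OO_C(4)\bigr)\cong H^0(X,c-4h)^{\vee}=0$, so
$h^0\bigl(\OO_C(4)\bigr)=4d+1-g=34$. By semicontinuity, every curve near $C$
in the Hilbert scheme also lies on a quartic. Only finitely many solutions
do, so they are isolated. \qed
\end{exmp}

\begin{rem}
In Example \ref{4d.exmp} there may be further solutions that lie on no
quartic, and we say nothing about them. Our arguments do not decide whether
the counts of rational curves in $\PP^n$ discussed in \cite{BP} are fully
real. They also give no explicit value for $\Delta_0$, since the bound used
in the proof of Proposition \ref{upper.prop} is not explicit.
\end{rem}

\end{document}
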